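# Sharp synchronization threshold and optimal timing for chaotic lasers coupled through a shutter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two chaotic lasers with self-feedback and a long delay $\tau$ stay synchronized for several round trips after a shutter interrupts their coupling. We derive the response of such a pair to an arbitrary shutter sequence under a precise hypothesis of weak chaos. A perturbation is multiplied by the coupling values that it meets at intervals $\tau$. This determines the resynchronization curve from the desynchronization curve, and gives a sharp threshold for periodic shutters. A shutter whose period divides $\tau$ leaves the amplification of the uncoupled lasers intact, however briefly it closes. Among all sequences with a given open fraction, closing for exactly $\tau$ is optimal. For balanced lasers an opening of order $\ln\tau$ then suffices. For Ikeda oscillators an opening independent of $\tau$ gives global synchronization, and no sequence improves the resulting order $1/\tau$ of the open fraction.

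---

Coupled chaotic systems can follow a common trajectory, and they lose it when the coupling is removed [1]. With delayed self-feedback this loss is slow. Kanter *et al.* [2] placed a shutter between two diode lasers and found a desynchronization time $t_d$ proportional to the delay $\tau$, in simulations and experiments. The resynchronization time $t_r$ was shorter. They explained $t_d$ qualitatively by stepwise growth of the error, and concluded that synchronization survives a shutter operated faster than $t_d$.

Later work related the stability of a static long-delay network to its coupling eigenvalues. This was derived for steady and periodic states [3] and for Bernoulli maps [4], and extended to weakly chaotic lasers by a scaling argument [5]. Switched networks of maps were studied numerically in Ref. [6]. The closest analytical work is that of D'Huys *et al.* [7], who treated scalar units with constant coefficients, switched at equal intervals. They found that the geometric mean of the couplings governs switching once per delay, and that the result is sensitive to the parity of the number of switchings per delay.

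In this Letter we treat the chaotic flow itself, with its fluctuating and noncommuting coefficients. We prove a product law for arbitrary shutter sequences. From it we obtain the threshold for any open fraction and for rational and typical irrational periods, and we find the optimal sequence. The closing time alone does not decide whether synchronization survives. Properly timed, the shutter may be closed almost all the time, although no closing lasts longer than $\tau$.

We use the symmetric setup of Ref. [2]. Self-feedback and mutual coupling have the same delay, and the shutter redistributes the light between them at fixed total strength, $\kappa(t)+\sigma(t)=\kappa_e$. Without spontaneous emission, the Lang–Kobayashi equations [8] for the complex field and the inversion of laser 1 are

$$
\begin{aligned}
\dot E_1&=\tfrac12(1+i\alpha)g\,n_1E_1+e^{-i\omega_0\tau}\left[\kappa(t)E_1(t-\tau)+\sigma(t)E_2(t-\tau)\right],\\
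\dot n_1&=\Pi-\gamma_n n_1-(\Gamma+g n_1)|E_1|^2 .
\end{aligned}\tag{1}
$$

Laser 2 obeys the same equations with the indices exchanged. The synchronized trajectory is that of one laser with feedback $\kappa_e$, so it does not depend on the shutter. A small difference $\delta$ between the lasers obeys

$$
\dot\delta=J(t)\delta+m(t)B\,\delta(t-\tau),\qquad m(t)=\frac{\kappa(t)-\sigma(t)}{\kappa_e}. \tag{2}
$$

Here $J$ is the Jacobian without the delayed term and $B$ is the feedback matrix. The closed shutter has $m=1$. The open shutter has $m=r=(\kappa-\sigma)/(\kappa+\sigma)$, with $|r|<1$. We call the lasers balanced if $r=0$.

We use only the form of Eq. (2) and bounds $\|J\|\le a$, $\|B\|\le\beta$ that are independent of $\tau$. The matrix $B$ may also vary along the trajectory. Brackets denote averages over an ergodic invariant measure of the single laser, and $K$ denotes positive constants independent of $\tau$.

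Let $U(t,s)$ be the propagator of $\dot y=J(t)y$. Our hypothesis of weak chaos is that, for some $\gamma,\eta>0$ and all long delays,

$$
\langle C^\eta\rangle\le K,\qquad C(t)=\sup_{s\le t}e^{\gamma(t-s)}\|U(t,s)\|. \tag{3}
$$

This is a moment form of the negative sub-Lyapunov exponent of Ref. [5]. It says that the balanced lasers synchronize exponentially, in some moment, when the shutter stays open. Since $C$ need not be bounded, bursts of desynchronization (bubbling [9]) are allowed. We enlarge $\beta$ if necessary so that $\beta\ge\gamma$.

For $u\ge0$ we have $C(t+u)\le e^{(a+\gamma)u}C(t)$. Covering an interval by unit intervals therefore gives

$$
\Big\langle\sup_{0\le t\le L}C(t)^\eta\Big\rangle\le K(1+L). \tag{4}
$$

One round trip acts on a perturbation $f$ through the operator

$$
P_mf(t)=\int_{-\infty}^tU(t,s)\,m(s)B\,f(s-\tau)\,ds .
$$

We call $P_m^kf$ the $k$th echo of $f$, and $G_k^m(t)=\sup_{|f|\le1}|P_m^kf(t)|$ its gain, with $G_0^m=1$. For the permanently closed shutter we write $P$ and $G_k$. The times $t-j\tau$ form a *line* in the space-time picture of delay systems [10]. Along a line the shutter supplies the factor

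$$
W_k(t)=\prod_{j=0}^{k-1}m(t-j\tau).
$$

**Theorem 1.** *Let $|m|\le1$, and let $m$ vary by at most $\Delta$ on each interval $[t-j\tau-\ell,\;t-j\tau]$, $0\le j<k$. Then for $|f|\le1$,*

$$
\left|P_m^kf(t)-W_k(t)P^kf(t)\right|\le R_k\left(k\Delta+2e^{-\gamma\ell/2}\right), \tag{5}
$$

*where $R_k=(4\beta\hat C_k/\gamma)^k$ and $\langle\hat C_k^\eta\rangle\le Kk^2$.*

To prove this, write $P_m^kf(t)$ as an integral over the times $s_1,\dots,s_k\ge0$ spent inside the laser. Put $L_j=s_1+\dots+s_j$ and $t_j=t-j\tau-L_j$, with $t_0=t$. The integrand is

$$
\prod_{j=1}^km\big(t-(j-1)\tau-L_j\big)\;\prod_{j=1}^k\big[U(t_{j-1},t_{j-1}-s_j)B\big]\;f(t_k). \tag{6}
$$

Define

$$
\hat C_k=\max_{0\le j<k}\,\sup_{L\ge0}\,C(t-j\tau-L)\,e^{-\gamma L/(4k)}.
$$

Its moment bound follows from Eq. (4) by summing over $j$ and over unit intervals of $L$. The matrix product in Eq. (6) has norm at most $(\beta\hat C_k)^ke^{-3\gamma L_k/4}$. The integral of this bound is at most $R_k$, and the region $L_k>\ell$ contributes at most $R_ke^{-\gamma\ell/2}$. The product of shutter factors differs from $W_k(t)$ by at most $k\Delta$ when $L_k\le\ell$, and by at most 2 otherwise. This proves Eq. (5). ∎

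The theorem covers leaky and gradually closing shutters. To apply it, take a history $\varphi$ on $[-\tau,0]$ with $|\varphi|\le1$. Let $f$ equal $\varphi$ there, $U(t,0)\varphi(0)$ for $t>0$, and zero earlier. Variation of constants gives $\delta=\sum_{j\ge0}P_m^jf$.

Consider a time $t=(k-1)\tau+u$ with $0<u\le\tau$. The terms with $j>k$ vanish. For $j<k$ put $u_j=u+(k-1-j)\tau$. Every path in Eq. (6) then has $L_j+\max(t_j,0)\ge u_j$. Also $|f(t_j)|\le C(t_j)e^{-\gamma\max(t_j,0)}$. The estimate above thus gives $|P_m^jf(t)|\le R_ke^{-\gamma u_j/2}$, and

$$
\left|\delta(t)-P_m^k\varphi(t)\right|\le kR_ke^{-\gamma u/2}. \tag{7}
$$

After a short initial layer, the difference during the $k$th round trip is the $k$th echo. In particular, every echo gain is realized by an actual initial difference, up to an exponentially small error.

We can now find the desynchronization and resynchronization times. Let $\varphi$ be a segment of a bounded residual difference that is stationary jointly with the trajectory. Up to the errors above, $P^k\varphi(t)$ is then stationary in $t$. After the shutter closes, the distribution of $\delta$ is therefore constant during each round trip, outside the initial layer. This is the staircase proposed in Ref. [2]. As $R_k$ is bounded in probability uniformly in $\tau$, a sufficiently small residual difference stays small for any prescribed number of steps. This accounts for a prefactor $t_d/\tau$ well above unity.

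Equations (5) and (7) also show that, for the same history and outside the initial layer,

$$
\delta_{\rm open}(t)=r^k\,\delta_{\rm closed}(t)+O\!\left(kR_ke^{-\gamma u/2}\right). \tag{8}
$$

The desynchronization curve thus determines the small-signal resynchronization curve with no free parameter.

For example, suppose that the steps grow by a factor $e^{\mu_0}$, with $0<\mu_0<\ln(1/|r|)$. Define both times by a change of the error by the factor $e^D$. To within one step,

$$
t_d=\frac{D}{\mu_0}\,\tau,\qquad t_r=\frac{D}{\ln(1/|r|)-\mu_0}\,\tau . \tag{9}
$$

These rates agree with the static rule of Refs. [4,5]. The ordering $t_r<t_d$ requires $|r|<e^{-2\mu_0}$. For balanced lasers with the shutter open, $\delta(t)=U(t,0)\delta(0)$, and $t_r$ does not grow with $\tau$.

We now turn to repeated operation. Let the shutter have period $T$ and open fraction $d$, and keep $d$ and $\theta=\tau/T$ fixed as $\tau\to\infty$. We call the shutter *regular* if, for some $K$ and all $k\ge2$, distinct phases among $j\theta$ and $d+j\theta$, $|j|\le k$, are at least $k^{-K}$ apart modulo 1. This holds for every rational $\theta$. By the Borel–Cantelli lemma it also holds for almost every pair $(\theta,d)$.

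We measure amplification over $N=\lceil\ln^2\tau\rceil$ round trips. This window is so long that isolated bursts, whose gain is a power of $\tau$, do not affect the rate. Put

$$
S_m(\zeta)=\max_{0\le k\le N}\;\sup_{0\le t\le N\tau}e^{-\zeta k}G_k^m(t)\ \ge1 .
$$

The *amplification exponent* $\Lambda$ is the infimum of all $\zeta$ for which $\langle\ln S_m(\zeta)\rangle=o(N)$ as $\tau\to\infty$. Its value for the uncoupled laser is denoted by $\mu$, and we assume $\mu<\infty$. The ordinary, infinite-time Lyapunov exponent of Eq. (2) is denoted by $\lambda$.

**Theorem 2.** *For a regular periodic shutter,*

$$
\Lambda=\mu+d_*\ln|r|,\qquad
d_*=\begin{cases}\lfloor qd\rfloor/q,&\theta=p/q\ \text{in lowest terms},\\[2pt] d,&\theta\ \text{irrational},\end{cases} \tag{10}
$$

*with $0\cdot\ln0=0$. Moreover, almost surely, $\limsup_{\tau\to\infty}\tau\lambda\le\Lambda$.*

Thus $\Lambda=0$ is a sharp threshold. If $\Lambda<0$, synchronization is exponentially stable for all sufficiently long delays. If $\Lambda>0$, then $\langle\ln S_m(0)\rangle\ge K\ln^2\tau$ for arbitrarily long delays, so perturbations are amplified by more than any power of $\tau$.

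The proof begins with a count. Let $c_k$ be the smallest number of open states among $k$ consecutive points of a line, disregarding lines that pass through a switching instant. Then $w_k=|r|^{c_k}$ is the largest value of $|W_k|$.

For $\theta=p/q$, a line visits $q$ equally spaced shutter phases. At least $\lfloor qd\rfloor$ of them are open, with equality on an interval of lines. For irrational $\theta$, the open frequency tends to $d$ uniformly over all lines, by Weyl's theorem. In both cases $c_k/k\to d_*$. With $w=|r|^{d_*}$ we get $w_k\le K(w+\varepsilon)^k$ for every $\varepsilon>0$.

Next set $\ell=\sqrt\tau$ and

$$
C_*=\sup_{|s|\le N\tau}\,\sup_{L\ge0}\,C(s-L)\,e^{-\gamma L/(4N)}.
$$

This bounds $\hat C_k$ for all $k\le N$ and $0\le t\le N\tau$, and Eq. (4) gives $\langle C_*^\eta\rangle\le KN\tau$. Call a quantity $X\ge0$ *negligible* if $X\le K^NC_*^{N+1}e^{-\gamma\ell/2}$. Using $\ln(1+X)\le X^b/b$ with $b=\eta/(N+1)$, we find $\langle\ln(1+X)\rangle\to0$. Multiplication by $K^N$ preserves negligibility.

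For the upper bound we must treat paths that cross a switching instant, where Theorem 1 is not enough. Call $t$ an *edge* if one of the times $t-j\tau$, $0\le j<N$, is a switching instant. By regularity, edges are more than $2\ell$ apart for large $\tau$. Hence $[t-\ell,t]$ contains at most one edge, say $t-x$. If it contains none, take $x=\ell$.

For $L_k\le\ell$, the $j$th shutter factor in Eq. (6) takes one value $m_j^+$ when $L_j<x$ and one value $m_j^-$ when $L_j>x$. Using these values also for $L_k>\ell$ causes a negligible error. The lags $L_j$ increase with $j$, so a path crosses the edge at most once. Sorting the paths by the first index $i$ with $L_i>x$ gives, up to that error,

$$
P_m^kf(t)=\sum_{i=1}^{k+1}\Big(\prod_{j<i}m_j^+\prod_{j\ge i}m_j^-\Big)(I_{i-1}-I_i). \tag{11}
$$

Here $I_i$ is the integral of the uncoupled integrand over the region $L_i\le x$, with $I_0=P^kf(t)$ and $I_{k+1}=0$.

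The essential point is that $I_i$ is itself an uncoupled echo. It equals $P^ih(t)$, where $h$ is $P^{k-i}f$ restricted to $[t-i\tau-x,\,t-i\tau]$. Cancellations between paths are therefore retained on both sides of the edge.

Fix $\zeta>\mu$. Let $S_*$ be the largest value of the uncoupled quantity $S_1(\zeta)$ for the three consecutive windows that make up $[-2N\tau,N\tau]$. Stationarity gives $\langle\ln S_*\rangle=o(N)$. We have $|I_i|\le S_*^2e^{\zeta k}$, and the bracket in Eq. (11) is at most $w_{i-1}w_{k+1-i}$ in modulus. Therefore

$$
G_k^m(t)\le KNS_*^2\left[e^\zeta(w+\varepsilon)\right]^k+\text{negligible} \tag{12}
$$

for $k\le N$, $0\le t\le N\tau$, and any phase of the shutter. This proves $\Lambda\le\mu+\ln w$.

For the lower bound we may assume $w>0$, and we take $0<\varepsilon<w$. We choose a $T$-periodic set $\mathcal G$ of times $t$ for which $[t-\ell,t]$ contains no edge and $|W_k(t)|\ge K^{-1}(w-\varepsilon)^k$.

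For rational $\theta$, take an interval between adjacent edges whose lines have $\lfloor qd\rfloor$ open phases, and repeat its middle half periodically. For irrational $\theta$, take all times with no edge in $[t-\ell,t]$. The bound on $W_k$ then follows from uniform distribution, and $\mathcal G$ together with its shift by $\ell$ covers the time axis. In both cases a bounded number of translates of $\mathcal G\cap[0,N\tau]$ cover $[0,N\tau]$.

On $\mathcal G$, Theorem 1 gives $G_k^m\ge|W_k|G_k-\text{negligible}$. The process $G_k(t)$ is stationary, and the logarithm of a maximum of numbers $\ge1$ is at most the sum of their logarithms. Hence, for every $\zeta$,

$$
\langle\ln S_1(\zeta)\rangle\le K\left\langle\ln S_m\big(\zeta+\ln(w-\varepsilon)\big)\right\rangle+K .
$$

This proves $\Lambda\ge\mu+\ln w$, and with it Eq. (10).

It remains to pass to infinite time. Let $\Phi$ map the initial history to the history $N$ round trips later. In the echo series for the last round trip, the terms $j\le N-2$ have $u_j\ge\tau$ and are negligible. Thus

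$$
\|\Phi\|\le\sup_tG_N^m+C_*\sup_tG_{N-1}^m+\text{negligible}.
$$

By Eq. (12), $\ln\|\Phi\|\le N[\zeta+\ln(w+\varepsilon)]+Y$. The variable $Y$ depends on the trajectory but not on the shutter phase. Its mean is $o(N)$, because $\langle\ln C_*\rangle=O(\ln\tau)$.

Now cut a long time interval into blocks of $N$ round trips and add these bounds. At fixed $\tau$ the two incomplete end blocks contribute a bounded term. Averaging over the offset of the blocks turns the sum of the $Y$'s into a time integral. The ergodic theorem gives $\tau\lambda\le\zeta+\ln(w+\varepsilon)+\langle Y\rangle/N$ almost surely. Letting $\tau\to\infty$, then $\zeta\downarrow\mu$ and $\varepsilon\downarrow0$, completes the proof. ∎

Applied to $m\equiv1$, the theorem shows that $\mu$ is at least the limiting product of $\tau$ and the Lyapunov exponent of the single laser. Hence $\mu>0$ whenever that product stays positive, as is observed in weak chaos [5]. For $r\ne0$ define

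$$
d_c=\frac{\mu}{\ln(1/|r|)}. \tag{13}
$$

When $\mu=\mu_0$, Eq. (9) gives $d_c=t_r/(t_d+t_r)$. For regular shutters with irrational $\theta$, the condition $\Lambda<0$ is $d>d_c$. For $\theta=p/q$ it is $d\ge(\lfloor qd_c\rfloor+1)/q$. The threshold thus has a spike at every rational ratio.

The largest spike occurs when $T$ divides $\tau$. Then $\Lambda=\mu$ for *every* $d<1$, even for balanced lasers, because some lines always find the shutter closed. The closing time can be an arbitrarily small fraction of $t_d$, so the rule suggested in Ref. [2] fails for such a shutter at long delay.

For $\theta=d=1/2$, Eq. (10) reproduces the geometric mean of Ref. [7], now for chaotic flows. For integer $\theta$, the constant-coefficient model of Ref. [7] first follows the worse coupling and later crosses over to the arithmetic mean. Thus $\Lambda>0$ need not imply $\lambda>0$. The instability may be convective, with a gain that diverges with the delay.

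We next ask for the best timing among all open/closed sequences, periodic or not. By Theorem 1, the $k$th echo on the worst line is the uncoupled echo multiplied by $r^{c_k}$. One should therefore make $c_k$ as large as possible.

**Theorem 3.** *Every sequence with long-time open fraction $d$ has $c_k\le\lfloor kd\rfloor$. The periodic shutter that closes for exactly $\tau$ attains equality for all $k$ simultaneously.*

The number of open states among $t,t-\tau,\dots,t-(k-1)\tau$ has time average $kd$. Its minimum is an integer, which gives the bound.

For the stated shutter, $T=\tau/(1-d)$, and each closed interval $[s,s+\tau)$ contains exactly one point of every line. The number of closed states among the $k$ points is therefore the number of closing instants $s$ in $(t-k\tau,t]$. This is at most $\lceil k\tau/T\rceil=k-\lfloor kd\rfloor$. ∎

The same count shows that opening for exactly $\tau$ also attains the bound. Both choices produce on every line the balanced sequences known from optimal routing [11]. Using a rational open fraction, they synchronize the lasers arbitrarily close to the limit $d_c$.

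Closing for exactly $\tau$ has a further advantage: the opening can be made far shorter than the delay. Delayed feedback is also gated in act-and-wait control [12], where the pause usually lasts at least one delay. Here a brief pause suffices.

**Theorem 4.** *Let $r=0$, and let the shutter be alternately closed for $\tau$ and open for $v>1/\gamma$. Then, almost surely,*

$$
(\tau+v)\lambda\le\ln(e\beta v)-\gamma v+\eta^{-1}\ln(\tau+v)+K . \tag{14}
$$

*If $C(t)\le C_0$, the last two terms may be replaced by $\ln C_0$.*

At long delay, an opening $v=c\ln\tau$ with any $c>1/(\eta\gamma)$ therefore synchronizes the lasers. The open fraction is $O(\ln\tau/\tau)$, or $O(1/\tau)$ if $C$ is bounded uniformly in $\tau$. The reason is that a perturbation can re-enter the laser at most once in each closed interval. It must then spend, on average, a time $v$ per period inside the laser, where it decays.

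For the proof, put $T=\tau+v$ and let the closed intervals be $[jT,jT+\tau)$. Let $C_j$ be the supremum of $C$ on $[jT,(j+1)T)$. Put $\nu=\gamma-1/v$, fix $\varepsilon>0$, and define

$$
Z_0=1,\qquad Z_{j+1}=(1+\varepsilon)\,\beta v\,e^{-\nu v}C_jZ_j .
$$

On the $j$th period set $z(t)=Z_je^{-\nu(t-jT)}$ and $\psi(t)=C(t)z(t)$. Since $\beta v>1$ and $C_j\ge1$, the function $z(t)e^{\nu t}$ is nondecreasing.

Suppose the shutter is closed at a time $s\ge T$. Then $s-\tau$ lies in the preceding period, at an offset larger by $v$. Consequently $\psi(s-\tau)\le z(s)/[(1+\varepsilon)\beta v]$. If $f$ vanishes before $T-\tau$ and $|f|\le\psi$, then

$$
|P_mf(t)|\le\frac{C(t)}{(1+\varepsilon)v}\int_T^te^{-\gamma(t-s)}z(s)\,ds
\le\frac{C(t)z(t)}{(1+\varepsilon)v(\gamma-\nu)}=\frac{\psi(t)}{1+\varepsilon}.
$$

So $P_m$ is a contraction in the norm weighted by $\psi$. The function $f$ generated by a history on $[T-\tau,T]$ has finite weighted norm, because $z(t)\ge e^{-\nu t}$. Summing the echo series gives $|\delta(t)|\le\text{const}\cdot C_jZ_j$ in the $j$th period.

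Finally, $\ln C_j$ is at most the average of $\ln\sup_{[u,u+2T]}C$ over $u\in[(j-1)T,jT]$. The ergodic theorem, Jensen's inequality and Eq. (4) bound the mean of the $\ln C_j$ by $\eta^{-1}\ln T+K$. Since $e^{-\nu v}=e^{1-\gamma v}$, letting $\varepsilon\to0$ gives Eq. (14). The case $C\le C_0$ is immediate. ∎

For Ikeda oscillators [13], a standard model of lasers with optoelectronic feedback, this result needs neither hypothesis nor linearization. Take $\beta>\gamma$, $m\in\{0,1\}$ and

$$
\dot x_1=-\gamma x_1+\beta\left[\tfrac{1+m}{2}\sin x_1(t-\tau)+\tfrac{1-m}{2}\sin x_2(t-\tau)\right],
$$

and likewise for $x_2$. The full difference $x_1-x_2$ obeys Eq. (2) exactly, with $C\equiv1$ and a coefficient $|B(t)|\le\beta$. Let $v_c>1/\gamma$ solve

$$
e\beta v_c\,e^{-\gamma v_c}=1 . \tag{15}
$$

The preceding proof shows that any opening $v>v_c$ synchronizes all pairs of solutions exponentially, with a bound proportional to their initial difference. This holds for every delay.

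No sequence, slow or fast, achieves this with an open fraction of smaller order. At the synchronized solution $x=0$, the linearized difference obeys $\dot\delta=-\gamma\delta+m\beta\delta(t-\tau)$. Let $\lambda_*>0$ solve $\lambda_*+\gamma=\beta e^{-\lambda_*\tau}$, and put

$$
y(t)=\exp\Big[(\lambda_*+\gamma)\int_0^tm(s)\,ds-\gamma t\Big].
$$

Since $m\le1$, we have $y(t-\tau)\ge e^{-\lambda_*\tau}y(t)$. Hence $\dot y\le-\gamma y+m\beta y(t-\tau)$. The delayed coefficient is nonnegative, so the solution with the same history stays above $y$. It grows at a rate of at least $\lambda_*-d(\lambda_*+\gamma)$.

A global exponential bound proportional to the initial difference would pass to this linearization. Such a bound therefore requires

$$
d>\frac{\lambda_*}{\lambda_*+\gamma}=\frac{\ln(\beta/\gamma)}{\gamma\tau}\,[1+o(1)]\qquad(\tau\to\infty). \tag{16}
$$

Our shutter needs $d\simeq v_c/\tau$. It attains the bound (16) within the factor $\gamma v_c/\ln(\beta/\gamma)$, which tends to 1 at large gain by Eq. (15).

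For the Lang–Kobayashi lasers, our results concern small differences and rest on Eq. (3), together with $\mu<\infty$ in Theorem 2. We have not derived these two properties from Eq. (1). Noise also limits how far the opening can be reduced in practice. Suppose balanced lasers tolerate at most $A\approx t_d/\tau$ consecutive closed states on a line. Theorem 3 then requires $d\ge1/(A+1)$, and this is attained by closing for $\tau$ and opening for $\tau/A$. This timing rule, and the loss of synchronization predicted when the shutter period divides the delay, can be tested in a setup like that of Ref. [2] with a delay long compared with the switching time. Both bear on chaos-based communication over a channel that is available only part of the time.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] I. Kanter, N. Gross, E. Klein, E. Kopelowitz, P. Yoskovits, L. Khaykovich, W. Kinzel, and M. Rosenbluh, Phys. Rev. Lett. **98**, 154101 (2007); arXiv:nlin/0610033.

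[3] V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010); D. M. N. Maia, E. E. N. Macau, T. Pereira, and S. Yanchuk, arXiv:1711.03422.

[4] A. Englert, S. Heiligenthal, W. Kinzel, and I. Kanter, Phys. Rev. E **83**, 046222 (2011).

[5] S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011); Phys. Rev. E **88**, 012902 (2013). The latter also uses variation of constants to localize the response within one round trip.

[6] M. Jiménez-Martín, J. Rodríguez-Laguna, O. D'Huys, J. de la Rubia, and E. Korutcheva, Phys. Rev. E **95**, 052210 (2017).

[7] O. D'Huys, J. Rodríguez-Laguna, M. Jiménez, E. Korutcheva, and W. Kinzel, Eur. Phys. J. Spec. Top. **227**, 1129 (2018); arXiv:1805.03004.

[8] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. **16**, 347 (1980).

[9] J. Tiana-Alsina *et al.*, Phys. Rev. E **85**, 026209 (2012).

[10] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

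[11] B. Hajek, Math. Oper. Res. **10**, 543 (1985).

[12] T. Insperger, IEEE Trans. Control Syst. Technol. **14**, 974 (2006); V. Pyragas and K. Pyragas, Phys. Rev. E **94**, 012201 (2016).

[13] K. Ikeda, Opt. Commun. **30**, 257 (1979).
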